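\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\into}{\rightsquigarrow}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\id}{id}

\begin{document}
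\title{Descending Cartier submodules along arbitrary regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cartier module, Cartier crystal, regular morphism, test module}
\subjclass[2020]{13A35, 14B25}

\begin{abstract}
Carvajal-Rojas and St\"abler showed that test modules commute with pullback along regular morphisms of $F$-finite schemes. We remove $F$-finiteness from this theorem, both for the schemes and for the morphism, and we extend it from the test module to the whole lattice of Cartier submodules. A regular map of noetherian rings preserves these lattices, up to nilpotence, if and only if its fibers are geometrically connected. This condition always holds after strict henselization.
\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a regular morphism of locally noetherian schemes of characteristic $p>0$; that is, $f$ is flat with geometrically regular fibers. One expects $X$ to be exactly as singular as $Y$. A Cartier module $\sF$ on $Y$ records singularities through its Cartier submodules, the best known being the test module $\tau(\sF)$. One would therefore like to pull $\sF$ back to $X$ and compare the submodules on the two sides.

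For smooth morphisms of $F$-finite schemes, Blickle and St\"abler put a Cartier structure on $f^!\sF=\omega_f\otimes f^*\sF$ and proved that $\tau(f^!\sF)=f^!\tau(\sF)$ \cite{BS}. Carvajal-Rojas and St\"abler constructed $f^!$ for all regular $F$-finite morphisms and extended the formula \cite[Theorem B]{CRS}. The version proved in \cite[\S4]{CRS} assumes that $X$ and $Y$ are $F$-finite. It also assumes either that the associated primes $\p$ of the Cartier module $\sF$ are minimal, or that each $H^0_\p(\sF)$ has a test module. Their sequel \cite{CRS2} allows singular fibers for the canonical module and finite type maps.

This leaves two problems. First, the formula describes only one submodule of $f^!\sF$. Second, many regular maps are not $F$-finite, for instance $k[x]\to k[[x]]$ when $[k:k^p]=\infty$. The ascent theorems for $F$-regular and $F$-rational rings in \cite{HH,Vel,Has} do not need $F$-finiteness, but an extension to Cartier modules meets a real obstacle. Datta and Murayama found excellent regular rings $S$ with $\Hom_S(F_*S,S)=0$ \cite{DM}. Along $\mathbb F_p\to S$, the pullback of $\mathbb F_p$ thus carries no nonzero $p^{-1}$-linear map.

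To get around this, we write the action of a Cartier algebra $\sC$ in adjoint form $M\to\Hom_R(\sC_e,M)$, and we allow any left exact $p^e$-linear functor in place of $\Hom_R(\sC_e,-)$. These more general Cartier modules (Definition~\ref{def.module}) have a canonical pullback $\theta^*M=S\otimes_RM$ along every regular map $\theta\colon R\to S$. When $\theta$ is $F$-finite, tensoring with the relative canonical module identifies its Cartier submodules with those of the pullback in \cite{CRS}; see Proposition~\ref{pro.comparison}.

\begin{theoremA}[Theorem~\ref{thm.test}]
Let $\theta\colon R\to S$ be a regular homomorphism of noetherian $\mathbb F_p$-algebras and $M$ be a Cartier module over $R$. If $\tau(M)$ exists, then so does $\tau(\theta^*M)$, and
\[
\tau(\theta^*M)=\theta^*\tau(M).
\]
Conversely, if $\theta$ is faithfully flat and $\tau(\theta^*M)$ exists, then so does $\tau(M)$.
\end{theoremA}

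No $F$-finiteness, excellence, or condition on associated primes is required. The existence hypothesis cannot be dropped in this generality (Example~\ref{ex.nonexistence}).

Our main result accounts for all the other submodules. Let $\Sub(M)$ be the lattice of Cartier submodules of $M$ up to nilpotence. Geometrically connected schemes are nonempty by convention.

\begin{theoremB}[Theorem~\ref{thm.lattice}, Corollary~\ref{cor.henselian}]
For a regular homomorphism $\theta\colon R\to S$ of noetherian $\mathbb F_p$-algebras, the following are equivalent.
\begin{enumerate}[(a)]
\item The fibers of $\theta$ are geometrically connected.
\item The map $\Sub(M)\to\Sub(\theta^*M)$ is bijective for every Cartier module $M$ over $R$.
\end{enumerate}
In that case, every $F$-pure Cartier submodule of $\theta^*M$ equals $\theta^*N$ for a unique $F$-pure Cartier submodule $N\subset M$, and $\theta^*$ is fully faithful on Cartier crystals. For an arbitrary regular $\theta$, all of this holds for the induced maps of strict henselizations.
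\end{theoremB}

For ordinary Cartier modules, the two theorems read as follows.

\begin{theoremC}[Theorem~\ref{thm.schemes}]
Let $f\colon X\to Y$ be a regular $F$-finite morphism of locally noetherian schemes, $\sC$ be any Cartier algebra on $Y$, and $\sF$ be a $\sC$-module. If $\tau(\sF)$ exists, then $\tau(f^!\sF)$ exists and equals $f^!\tau(\sF)$. If $f$ is quasi-compact with geometrically connected fibers, then $f^!$ is a bijection from the $F$-pure $\sC$-submodules of $\sF$ to the $F$-pure $f^*\sC$-submodules of $f^!\sF$.
\end{theoremC}

Theorem B is modeled on the behavior of $\ell$-adic perverse sheaves under smooth maps with connected fibers \cite[4.2.5--4.2.6]{BBD}. Smooth pullbacks of perverse $\mathbb F_p$-sheaves, which correspond to the case of a single Cartier operator, were studied by Cass \cite{Cas}. Our proofs use no Riemann--Hilbert correspondence. They reduce both theorems to linear algebra over the residue fields of $R$. The last section also gives applications to Lyubeznik's $F$-modules and to compatible ideals.

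\section{On Cartier Modules}

All rings are noetherian $\mathbb F_p$-algebras, except for the perfections used in one proof. We write $q=p^e$ and $F^{e*}L=R\otimes_{F^e,R}L$, so that $a\otimes rl=ar^q\otimes l$.

\begin{definition}\label{def.module}
A \emph{Cartier functor} of degree $e\geq1$ over $R$ is a left exact additive functor $T$ from $R$-modules to $R$-modules such that $T(r\cdot\id_L)=r^q\cdot\id_{T(L)}$ for all $r\in R$ and all $L$.

Let $\mathbf T=(T_i)_{i\in I}$ be any family of Cartier functors, of possibly different degrees. A \emph{$\mathbf T$-module} is a finitely generated $R$-module $M$ with $R$-linear maps $\gamma_i\colon M\to T_i(M)$. Morphisms are $R$-linear maps commuting with the $\gamma_i$. A \emph{Cartier module} is a $\mathbf T$-module for some $\mathbf T$.
\end{definition}

\begin{example}\label{ex.basic}
\leavevmode
\begin{enumerate}[(a)]
\item Let $\sC$ be a Cartier algebra as in \cite{BS}, so that $r\kappa=\kappa r^q$ for $\kappa\in\sC_e$. Let $T_e(L)=\Hom_R(\sC_e,L)$ consist of the left $R$-linear maps, with module structure $(r\psi)(\kappa)=\psi(\kappa r)$. This is a Cartier functor of degree $e$. A $\sC$-module is a $(T_e)_{e\geq1}$-module via $\gamma_e(m)(\kappa)=\kappa m$.
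\item If $R$ is regular, then $F^{e*}$ is a Cartier functor by Kunz's theorem. We call a Cartier module whose functors are all of this form a \emph{$\gamma$-module}. With a single map, these are the generating morphisms of \cite{Lyu} and the $\gamma$-sheaves of \cite{Bli}.
\end{enumerate}
\end{example}

Let $M$ be a Cartier module. For an $R$-submodule $N\subset M$, we identify $T_i(N)$ with the kernel of $T_i(M)\to T_i(M/N)$. By left exactness, $T_i$ preserves finite intersections and preimages of submodules. We write
\[
N_1\into N_2\qquad\text{if}\qquad\gamma_i(N_1)\subset T_i(N_2)\text{ for all }i.
\]
In Example~\ref{ex.basic}(a), this means $\sC_+N_1\subset N_2$. Hence the next definition extends the usual ones.

\begin{definition}
A submodule $N\subset M$ is a \emph{Cartier submodule} if $N\into N$. We say that $M$ is \emph{nilpotent} if there is a chain $M=M_0\supset\cdots\supset M_n=0$ with $M_j\into M_{j+1}$ for all $j<n$. We say that $M$ is \emph{$F$-pure} if $M\into N$ implies $N=M$.
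\end{definition}

If $N$ is a Cartier submodule, then $N$ and $M/N$ inherit structures of $\mathbf T$-modules. Kernels and images of morphisms are Cartier submodules, so $\mathbf T$-modules form an abelian category. The following facts are familiar from \cite{BB,BS}.

\begin{lemma}\label{le.basic}
Let $M$ be a Cartier module.
\begin{enumerate}[(a)]
\item Nilpotence passes to Cartier submodules, quotients, and extensions. Quotients of $F$-pure modules are $F$-pure. A nilpotent $F$-pure module is zero.
\item For every ideal $J$, the submodule $H^0_J(M)$ is Cartier. If $M$ is $F$-pure, then its annihilator is radical.
\item If $M$ has finite length over $R$, then it has a largest $F$-pure Cartier submodule $\underline M$. For a Cartier submodule $N$, the quotient $M/N$ is nilpotent if and only if $\underline M\subset N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $\into$ is preserved by images and preimages under morphisms. This gives the first two assertions of (a), and the third is immediate.

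For (b), let $T_i$ have degree $e$. Then $T_i(0:_Mr)$ is the kernel of $r^q$ on $T_i(M)$, and so $(0:_Mr^p)\into(0:_Mr)$. Thus $(0:_Mr)$ is Cartier, and $H^0_J(M)$ is a finite intersection of such submodules. Moreover, if $M$ is $F$-pure and $r^pM=0$, then $rM=0$.

For (c), set $M_0=M$ and let $M_{j+1}$ be the smallest submodule with $M_j\into M_{j+1}$. It exists because the candidates are closed under finite intersections and $M$ is artinian. The $M_j$ descend, and their stable value $\underline M$ is $F$-pure with nilpotent quotient. Now apply (a).
\end{proof}

By (a), we can form the Serre quotient of the category of $\mathbf T$-modules by the nilpotent ones. Following \cite{BB}, we call its objects \emph{Cartier crystals}. We let $\Sub(M)$ be the lattice of subobjects of $M$ in this category. Concretely, it is the set of Cartier submodules of $M$, with $N_1$ and $N_2$ identified when $(N_1+N_2)/(N_1\cap N_2)$ is nilpotent.

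\section{Inverse Image for Arbitrary Regular Morphisms}

From now on, $\theta\colon R\to S$ is a regular homomorphism. Set $S^{(q)}=S\otimes_{R,F^e}R$. By the theorem of Radu and Andr\'e \cite{Rad,And}, the relative Frobenius
\[
S^{(q)}\longrightarrow S,\qquad s\otimes r\longmapsto s^q\theta(r),
\]
is flat. Being bijective on spectra, it is faithfully flat.

\subsection{The construction}
Let $T$ be a Cartier functor of degree $e$ over $R$ and $L$ be an $S$-module. Then $T(L)$ is an $S^{(q)}$-module via $(s\otimes r)v=r\,T(s\cdot\id_L)(v)$. Define
\[
T_S(L)\coloneqq S\otimes_{S^{(q)}}T(L).
\]
By flatness, $T_S$ is a Cartier functor of degree $e$ over $S$. By faithful flatness, the natural $R$-linear map $T(L)\to T_S(L)$ is injective.

Given a $\mathbf T$-module $M$, set $\theta^*M=M_S\coloneqq S\otimes_RM$. We make it a $(T_{i,S})_{i\in I}$-module by letting $\gamma_{i,S}$ be the $S$-linear extension of
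\[
M\xrightarrow{\gamma_i}T_i(M)\longrightarrow T_i(M_S)\longrightarrow T_{i,S}(M_S).
\]
This defines an exact functor $\theta^*$. In particular, Cartier modules can be localized.

The construction is transitive. Indeed, if $S\to S'$ is regular, then
\[
S\otimes_{S^{(q)}}(S'\otimes_{R,F^e}R)=S'\otimes_{S,F^e}S.
\]
This identifies $(T_S)_{S'}$ with $T_{S'}$, compatibly with the maps from $T$. Note also that if $R$ is regular, then $(F_R^{e*})_S=F_S^{e*}$, and the pullback of a $\gamma$-module is its ordinary base change.

For a submodule $N'\subset M_S$, we write $N'\cap M$ for its preimage in $M$, even if $M\to M_S$ is not injective. The next lemma extends an argument of Lyubeznik and Smith about contracting Frobenius powers from the completion \cite{LS}.

\begin{lemma}\label{le.contraction}
For submodules $N\subset M$ and $N'\subset M_S$, we have $N_S\into N'$ if and only if $N\into N'\cap M$. Consequently:
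\begin{enumerate}[(a)]
\item Extension and contraction preserve the relation $\into$, and hence Cartier submodules.
\item If $M$ is nilpotent (resp.\ $F$-pure), then so is $M_S$. The converse holds if $\theta$ is faithfully flat.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\in N$, the image of $\gamma_{i,S}(1\otimes m)$ in $T_{i,S}(M_S/N')$ is the image of $\gamma_i(m)$ under
\[
T_i(M)\longrightarrow T_i\big(M/(N'\cap M)\big)\longrightarrow T_i(M_S/N')\longrightarrow T_{i,S}(M_S/N').
\]
The last two arrows are injective, which proves the equivalence. Part (a) follows because $N\subset N_S\cap M$ and $(N'\cap M)_S\subset N'$.

If $M$ is $F$-pure and $M_S\into N'$, then $N'\cap M=M$, so $N'=M_S$. The rest of (b) follows from (a), since $N_S\cap M=N$ when $\theta$ is faithfully flat.
\end{proof}

\subsection{Comparison with the twisted inverse image}
A regular $F$-finite morphism locally has a finite $p$-basis, which trivializes its canonical sheaf \cite[\S2.1]{CRS}.

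\begin{proposition}\label{pro.comparison}
Suppose that $\theta$ has a finite $p$-basis. Let $f=\Spec\theta$ and $M$ be a module over a Cartier algebra $\sC$. For submodules $N_1',N_2'\subset M_S$, we have
\[
N_1'\into N_2'\quad\Longleftrightarrow\quad(f^*\sC)_+(\omega_f\otimes N_1')\subset\omega_f\otimes N_2'\ \text{ in }f^!M.
\]
\end{proposition}

\begin{proof}
We use the following description from \cite[\S2.1, \S3.3]{CRS}, with $\omega_f$ trivialized. The ring $S$ is finite free over $S^{(q)}$, and the $S$-module $\Hom_{S^{(q)}}(S,S^{(q)})$ has a generator $\Phi^e$. The elements of $f^*\sC_e$ act as sums of operators $z\mapsto\kappa^!(sz)$, with $\kappa\in\sC_e$ and $s\in S$, where
\[
\kappa^!(s\otimes m)=\sum_js_j\otimes\kappa(r_jm)\qquad\text{if }\ \Phi^e(s)=\sum_js_j\otimes r_j.
\]
Let $L=M_S/N_2'$ and $z\in M_S$, and let $v$ be the image of $\gamma_{e,S}(z)$ in $S\otimes_{S^{(q)}}\Hom_R(\sC_e,L)$. Then $v=0$ if and only if $(\Phi^e\otimes\id)(sv)=0$ for all $s\in S$. By the displayed formula, $(\Phi^e\otimes\id)(sv)$ is the map $\kappa\mapsto\kappa^!(sz)\bmod N_2'$.
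\end{proof}

\subsection{Reduction to the fibers}
On a vector space, every Cartier structure can be replaced by that of a $\gamma$-module, in a way compatible with all regular pullbacks.

\begin{lemma}\label{le.linearization}
Let $(R,\p,k)$ be local and $V$ be a Cartier module with $\p V=0$. There is a $\gamma$-module structure $(\delta_j\colon V\to F_k^{d_j*}V)_j$ over $k$ with the following property. For every regular $R\to S$ with fiber $D=S/\p S$, the pullbacks of the two structures define the same relation $\into$ on the submodules of $V_S=V_D$.
\end{lemma}

\begin{proof}
Fix $T=T_i$, of degree $e$, and choose a $k$-basis $(h_\alpha)$ of $(0:_{T(k)}\p)$. For a $k$-vector space $L$, view each $l\in L$ as a map $k\to L$ and define
\[
\mu_L\colon\bigoplus_\alpha F_k^{e*}L\longrightarrow T(L),\qquad(a\otimes l)_\alpha\longmapsto a\,T(l)(h_\alpha).
\]
This is well defined and natural in $L$. For $L=k$, and hence by additivity for every finite-dimensional $L$, it is an isomorphism onto $(0:_{T(L)}\p)$. Since $T$ preserves injections, $\mu_L$ is injective for all $L$. As $\p$ kills $\gamma_i(V)$, we may write $\gamma_i=\mu_V\circ(\delta_{i,\alpha})_\alpha$. Let $(\delta_j)$ be the family of all the $\delta_{i,\alpha}$.

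If $L$ is a $D$-module, then $\mu_L$ is $S^{(q)}$-linear by naturality. Tensoring with $S$ gives an injection $\bigoplus_\alpha F_D^{e*}L\to T_S(L)$. Now let $L$ be a quotient of $V_D$. The map $V_D\to T_S(L)$ induced by $\gamma_{i,S}$ is the composition of this injection with the map induced by the $\delta_{i,\alpha}$, because both are $S$-linear and they agree on $V$. The two induced maps therefore have the same kernel, as required.
\end{proof}

\section{Regular Pullbacks and Test Modules}

For a Cartier module $M$ over $R$ and a prime $\p$, set
\[
V_\p(M)\coloneqq\underline{H^0_\p(M_\p)}.
\]
By Lemma~\ref{le.basic}, this is a finite-dimensional vector space over the residue field $\kappa(\p)$.

\begin{definition}
A Cartier submodule $N\subset M$ is \emph{full} if $V_\p(M)\subset N_\p$ for all primes $\p$. The \emph{test module} $\tau(M)$ is the smallest full Cartier submodule, if there is one. We say that $M$ is \emph{$F$-regular} if $\tau(M)=M$.
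\end{definition}

By Lemma~\ref{le.basic}(c), $N$ is full exactly when each inclusion $H^0_\p(N_\p)\subset H^0_\p(M_\p)$ has nilpotent cokernel. For $\sC$-modules, we thus recover the test module of \cite{BS,CRS}.

\begin{lemma}\label{le.associated}
Let $\q\subset S$ be a prime over $\p$. If $\q$ is a generic point of the fiber over $\p$, then $V_\q(M_S)=\kappa(\q)\otimes_{\kappa(\p)}V_\p(M)$. Otherwise, $V_\q(M_S)=0$.
\end{lemma}

\begin{proof}
In the first case $\p S_\q=\q S_\q$, so $H^0_\q((M_S)_\q)=S_\q\otimes_{R_\p}H^0_\p(M_\p)$. By Lemma~\ref{le.contraction}(b), the submodule $S_\q\otimes V_\p(M)$ is $F$-pure with nilpotent quotient. In the second case $S_\q/\p S_\q$ has positive depth, so $H^0_\q((M_S)_\q)=0$ by the depth formula \cite[Theorem 23.3]{Mat}.
\end{proof}

We need to iterate the structure maps of a $\gamma$-module $(G,(\delta_j\colon G\to F^{d_j*}G)_j)$ over a regular ring. For a word $w=j_1\cdots j_n$ of length $|w|=n$, set $d(w)=d_{j_1}+\cdots+d_{j_n}\geq n$. Define $\delta_w\colon G\to F^{d(w)*}G$ by
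\[
\delta_\emptyset=\id,\qquad\delta_{ww'}=F^{d(w)*}(\delta_{w'})\circ\delta_w.
\]
A Cartier submodule $N$ satisfies $\delta_w(N)\subset F^{d(w)*}N$ for all $w$.

\begin{lemma}\label{le.words}
Let $G$ be an $F$-pure $\gamma$-module, $N\subset G$ be a submodule, and $n\geq0$. If $\delta_w(G)\subset F^{d(w)*}N$ for all words of length $n$, then $N=G$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $|w|=n-1$, set $N_w=\delta_w^{-1}(F^{d(w)*}N)$. Since Frobenius is flat, the hypothesis for the words $jw$ says that $G\into N_w$. Hence $N_w=G$, and we conclude by induction.
\end{proof}

The following result is the main step in Theorem A and one of the two main steps in Theorem B. Its proof ends with the classical argument that tight closure is trivial over regular rings.

\begin{proposition}\label{pro.key}
Let $N'\subset M_S$ be a Cartier submodule and $U\subset V_\p(M)$ be an $F$-pure Cartier submodule. Suppose that $\kappa(\q)\otimes U\subset N'_\q$ for every generic point $\q$ of the fiber over $\p$. Then $U\subset(N'\cap M)_\p$.
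\end{proposition}

\begin{proof}
Localizing at $\p$, we may assume that $(R,\p,k)$ is local. Set $D=S/\p S$ and $H=N'\cap U_S$, which is a Cartier submodule of $U_S=U_D$. It suffices to show that $H=U_D$, and we may assume that $D\neq0$. By Lemma~\ref{le.linearization}, we may regard $U$ as an $F$-pure $\gamma$-module over $k$. The ring $D$ is regular, and $U_D/H$ vanishes at its minimal primes. Hence there is a nonzerodivisor $c\in D$ with $cU_D\subset H$.

For a $D$-module $L$, identify $F^{e*}L$ with $D^{1/q}\otimes_DL$ via $a\otimes l\mapsto a^{1/q}\otimes l$, and do the same over $k$. Then all the $\delta_w(U)$ lie in $k_\perf\otimes_kU$, where $k_\perf$ is the perfection. Let $W_n$ be the $k_\perf$-span of the $\delta_w(U)$ with $|w|\geq n$. These finite-dimensional spaces descend, so they have a common value $W$ for all $n\geq n_0$.

\begin{claim}
The image of $W$ in $D_\perf\otimes_D(U_D/H)$ is killed by $c^{1/p^n}$ for all $n\geq n_0$.
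\end{claim}

\begin{proof}[Proof of the claim]
Let $u\in U$ and $|w|\geq n$. Since $cu\in H$, the element $\delta_w(cu)$ maps to zero. Under our identification, this element is $c^{1/p^{d(w)}}\delta_w(u)$. As $d(w)\geq n$, it follows that $c^{1/p^n}$ kills the image of $\delta_w(u)$. These elements span $W_n=W$.
\end{proof}

Now fix $u\in U$ and a word $w$ of length $n_0$, and put $d=d(w)$. Let $\mathfrak b\subset D$ be the annihilator of the image of $\delta_w(u)$ in $F^{d*}(U_D/H)$. The ring $D_\perf$ is faithfully flat over every $D^{1/p^n}$. For $n\geq d$, the claim therefore gives
\[
c^{1/p^n}\in\mathfrak b^{1/p^d}D_\perf\cap D^{1/p^n}=\mathfrak b^{1/p^d}D^{1/p^n},
\qquad\text{that is,}\qquad c\in\mathfrak b^{[p^{n-d}]}.
\]
If $\mathfrak b$ were contained in a maximal ideal $\mathfrak n$, then Krull's intersection theorem would force $c=0$ in $D_{\mathfrak n}$, which is impossible. So $\mathfrak b=D$.

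We have shown that $\delta_w(U_D)\subset F^{d(w)*}H$ whenever $|w|=n_0$. Since $U_D$ is $F$-pure by Lemma~\ref{le.contraction}, Lemma~\ref{le.words} yields $H=U_D$.
\end{proof}

\begin{theorem}\label{thm.test}
Let $\theta\colon R\to S$ be regular and $M$ be a Cartier module over $R$.
\begin{enumerate}[(a)]
\item If $N\subset M$ is full, then so is $N_S$. If $N'\subset M_S$ is full, then so is $N'\cap M$.
\item If $\tau(M)$ exists, then $\tau(M_S)$ exists and equals $\tau(M)_S$.
\item If $\theta$ is faithfully flat and $\tau(M_S)$ exists, then $\tau(M)$ exists.
\end{enumerate}
In particular, $F$-regularity ascends along $\theta$, and it descends if $\theta$ is faithfully flat.
\end{theorem}

\begin{proof}
The first half of (a) follows from Lemma~\ref{le.associated}. The second follows from that lemma and Proposition~\ref{pro.key} with $U=V_\p(M)$.

For (b), the submodule $\tau(M)_S$ is full. Any full $N'$ satisfies $\tau(M)\subset N'\cap M$, and so contains $\tau(M)_S$.

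For (c), the submodule $\tau(M_S)\cap M$ is full. It is contained in $N_S\cap M=N$ for every full $N\subset M$.
\end{proof}

\begin{example}\label{ex.nonexistence}
Test modules need not exist over a noetherian ring, even for a single Frobenius splitting. We use a ring of the kind constructed in \cite{Hoc}. Let $R$ be the localization of $\mathbb F_p[x_1,x_2,\ldots]$ at the polynomials divisible by no variable. Every nonzero element of $R$ is a unit times a monomial, and $x_i+x_j$ is a unit for $i\neq j$. So $R$ is a principal ideal domain. Consider the $p^{-1}$-linear map that sends a monomial to its $p$-th root if it has one, and to zero otherwise. Each ideal $(x_i)$ is a full Cartier submodule, but $\bigcap_i(x_i)=0$ is not full.
\end{example}

\section{Descent of Cartier Submodules}

We first check that the spaces $V_\p$ detect nilpotence. We then prove descent along field extensions, which is the second main step.

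\begin{lemma}\label{le.nilpotence}
If $V_\p(M)=0$ for all $\p$, then $M$ is nilpotent.
\end{lemma}

\begin{proof}
We use noetherian induction on the support of $M$. Let $\p$ be a minimal prime of the support, and set $N=\ker(M\to M_\p)$. The module $M_\p$ has finite length, so it is nilpotent by hypothesis. Contracting a chain that witnesses this shows that $M/N$ is nilpotent (Lemma~\ref{le.contraction}). The Cartier submodule $N$ satisfies the hypothesis and has smaller support, so it is nilpotent as well.
\end{proof}

\begin{lemma}\label{le.field}
Let $K/k$ be a field extension such that $K$ is geometrically integral over $k$, and let $V$ be a $\gamma$-module over $k$. Every $F$-pure Cartier submodule $U'\subset V_K$ equals $U_K$ for an $F$-pure Cartier submodule $U\subset V$.
\end{lemma}

\begin{proof}
The map $k\to K$ is regular. By Lemma~\ref{le.contraction}, it suffices to show that the subspace $U'$ is defined over $k$. It is defined over a finitely generated subextension. Its model there is again an $F$-pure Cartier submodule, because the relation $\into$ for $\gamma$-modules is preserved and reflected by every field extension. So we may assume that $K/k$ is finitely generated.

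Then $D=K\otimes_kK$ is a noetherian domain, and both inclusions $K\to D$ are regular. Let $U_1,U_2\subset V_D$ be the two pullbacks of $U'$. They are $F$-pure. By faithfully flat descent and symmetry, it is enough to prove that $U_1\subset U_2$.

Set $L=V_K/U'$. Let $L_D=V_D/U_2$ be its pullback along the second inclusion, and let $G\subset L_D$ be the image of $U_1$. This is an $F$-pure Cartier submodule, and we must show that $G=0$. Let $\Delta$ be the kernel of the multiplication map $D\to K$. Since $U_1$ and $U_2$ have the same image modulo $\Delta$, we have $G\subset\Delta L_D$. For every word $w$ of length $n$, it follows that
\begin{equation}\label{eq.diagonal}
\delta_w(G)\subset F^{d(w)*}G\subset\Delta^{[p^{d(w)}]}F^{d(w)*}L_D\subset\Delta^nF^{d(w)*}L_D.
\end{equation}

Let $Z_n\subset L$ be the common kernel of the $\delta_w$ with $|w|=n$. These subspaces ascend, so they have a common value $Z$ for all $n\geq n_0$. For each such $n$, finitely many words of length $n$ give an injection $L/Z\to\bigoplus_wF^{d(w)*}L$. It splits over $K$, and hence it stays split over $D$. By \eqref{eq.diagonal}, the image of $G$ in the free module $(L/Z)_D$ therefore lies in $\Delta^n(L/Z)_D$.

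As $D$ is a noetherian domain, $\bigcap_n\Delta^n=0$, and so $G\subset Z_D$. Thus $\delta_w(G)=0$ whenever $|w|=n_0$, and Lemma~\ref{le.words} gives $G=0$.
\end{proof}

\begin{theorem}\label{thm.lattice}
For a regular homomorphism $\theta\colon R\to S$, the following are equivalent.
\begin{enumerate}[(a)]
\item The fibers of $\theta$ are geometrically connected.
\item The map $\Sub(M)\to\Sub(M_S)$ is bijective for every Cartier module $M$ over $R$.
\end{enumerate}
If they hold, then $N\mapsto N_S$ is a bijection between the $F$-pure Cartier submodules of $M$ and those of $M_S$, and $\theta^*$ is fully faithful on Cartier crystals.
\end{theorem}

\begin{proof}
Assume (a). Then $\theta$ is faithfully flat. Extension commutes with sums and finite intersections, and it reflects nilpotence by Lemma~\ref{le.contraction}. So the map in (b) is injective. Surjectivity follows from the next claim.

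\begin{claim}\label{cl.descent}
For every Cartier submodule $N'\subset M_S$, the quotient $N'/(N'\cap M)_S$ is nilpotent.
\end{claim}

\begin{proof}[Proof of the claim]
Replacing $M$ by $M/(N'\cap M)$, we may assume that $N'\cap M=0$. By Lemma~\ref{le.nilpotence}, it suffices to show that $V_\q(N')=0$ for each prime $\q\subset S$. Let $\p=\q\cap R$. Since $V_\q(N')\subset V_\q(M_S)$, Lemma~\ref{le.associated} lets us assume that $\q$ is a generic point of its fiber. Then $V_\q(N')\subset\kappa(\q)\otimes V_\p(M)$.

The fiber is geometrically regular and geometrically connected, hence geometrically integral. So $\q$ is its only generic point, and $\kappa(\q)$ is geometrically integral over $\kappa(\p)$. Apply Lemma~\ref{le.linearization} to $R_\p\to S_\q$, and then Lemma~\ref{le.field}. We obtain $V_\q(N')=\kappa(\q)\otimes U$ for an $F$-pure Cartier submodule $U\subset V_\p(M)$. Proposition~\ref{pro.key} now gives $U\subset(N'\cap M)_\p=0$.
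\end{proof}

This proves (b). If $N'$ is $F$-pure, then the quotient in the claim is both $F$-pure and nilpotent, so $N'=(N'\cap M)_S$. Together with Lemma~\ref{le.contraction}(b), this gives the bijection on $F$-pure submodules.

On crystals, $\theta^*$ is exact and kills no nonzero object. Hence it is faithful and reflects isomorphisms. By (b), the graph of a morphism $g\colon\theta^*M\to\theta^*M'$ of crystals is $\theta^*\Gamma$ for a subobject $\Gamma\subset M\oplus M'$. The projection $\Gamma\to M$ is then an isomorphism, and $g$ is the pullback of $M\cong\Gamma\to M'$.

It remains to show that (b) implies (a). Fix $\p$, and set $k=\kappa(\p)$ and $D=S\otimes_Rk$. Consider the Cartier functor $T(L)=F_k^*(0:_{L_\p}\p)$. For a finite separable extension $\ell/k$, let $\delta\colon\ell\to F_k^*\ell$ be the inverse of the isomorphism $a\otimes x\mapsto ax^p$. Let $M\subset\ell$ be the $R$-span of a $k$-basis. Then $\delta$ restricts to a map $M\to T(M)=F_k^*\ell$. The Cartier module $M_\p=\ell$ is $F$-pure, and we may take $\delta$ as its $\gamma$-module structure in Lemma~\ref{le.linearization}.

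If $D=0$, then $T_S(M_S)=0$. So $M_S$ is nilpotent while $M$ is not, contradicting (b). Thus $D\neq0$.

Let $\varepsilon\in\ell\otimes_kD$ be an idempotent. Since $\varepsilon^p=\varepsilon$, the ideal it generates is a Cartier submodule. By (b), its preimage in $M_S$ agrees up to nilpotence with $N_S$ for some Cartier submodule $N\subset M$. Over a field, a $\gamma$-module with one bijective structure map has no nonzero nilpotent subquotient, since counting dimensions shows that the map stays bijective on subquotients. If $K$ is the total ring of fractions of $D$, we therefore get
\[
\varepsilon(\ell\otimes_kK)=N_\p\otimes_kK.
\]
Intersecting with $\ell$ shows that $N_\p$ is an ideal of $\ell$, so $\varepsilon\in\{0,1\}$. Hence $\Spec(\ell\otimes_kD)$ is connected for all finite separable $\ell/k$, which proves (a).
\end{proof}

\begin{corollary}\label{cor.henselian}
The conclusions of Theorem~\ref{thm.lattice} hold for the following maps.
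\begin{enumerate}[(a)]
\item Every regular local homomorphism of strictly henselian local rings. This includes the maps $R_\p^{\mathrm{sh}}\to S_\q^{\mathrm{sh}}$ induced by an arbitrary regular $\theta$, for $\q$ over $\p$.
\item The completion map of an excellent henselian local ring.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $R\to S$ be a regular local homomorphism of strictly henselian rings. By Popescu's theorem \cite[Tag 07GC]{Sta}, $S$ is a filtered colimit of smooth $R$-algebras. It is then also the colimit of their strict henselizations at the images of its closed point. These have geometrically connected fibers over $R$, because smooth morphisms are locally acyclic \cite[XV, 2.1]{SGA}. Connectedness of spectra passes to filtered colimits of rings, which proves (a). For (b), the formal fibers of an excellent henselian local ring are geometrically integral \cite[18.9.1]{EGA}.
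\end{proof}

\section{Applications}

\subsection{Twisted inverse images}
For a Cartier module $\sF$ on a scheme, we say that $\tau(\sF)$ exists if it does on each member of an affine open cover. These local test modules glue, by Theorem~\ref{thm.test} applied to inclusions of affine open sets.

\begin{theorem}\label{thm.schemes}
Let $f\colon X\to Y$ be a regular $F$-finite morphism of locally noetherian schemes and $\sF$ be a module over a Cartier algebra $\sC$ on $Y$.
\begin{enumerate}[(a)]
\item If $\tau(\sF,\sC)$ exists, then $\tau(f^!\sF,f^*\sC)$ exists and equals $f^!\tau(\sF,\sC)$.
\item If $f$ is quasi-compact with geometrically connected fibers, then $f^!$ is a bijection from the $F$-pure $\sC$-submodules of $\sF$ to the $F$-pure $f^*\sC$-submodules of $f^!\sF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider an affine chart $R\to S$ of $f$ with a $p$-basis. Proposition~\ref{pro.comparison} applies to it and to all the maps $R\to S_\q$. Hence tensoring with $\omega_f$ matches the Cartier submodules, the $F$-pure ones, and the full ones of the two pullbacks. Part (a) now follows from Theorem~\ref{thm.test}.

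In (b), the map is well defined by Lemma~\ref{le.contraction} and injective by faithful flatness. Surjectivity may therefore be checked locally on $Y$. So let $Y=\Spec R$ and $M=\sF(Y)$. Cover $X$ by finitely many charts $\Spec S_j$ with $p$-bases, and set $S=\prod_jS_j$. An $F$-pure submodule $\sN\subset f^!\sF$ gives, after twisting by $\omega_f^{-1}$, an $F$-pure submodule $N'\subset M_S$.

The generic points of the fiber of $R\to S$ over $\p$ are copies of the unique generic point of $f^{-1}(\p)$. Their residue field is geometrically integral over $\kappa(\p)$, and $N'$ has the same stalk at all of them. This is all that the proof of Claim~\ref{cl.descent} needs in order to apply Lemma~\ref{le.field} and Proposition~\ref{pro.key}. Hence $N'=(N'\cap M)_S$, and $N'\cap M$ is $F$-pure by Lemma~\ref{le.contraction}.
\end{proof}

\subsection{Lyubeznik's $F$-modules}

\begin{corollary}
Let $R$ be a regular ring and $\theta\colon R\to S$ be regular with geometrically connected fibers. Let $\mathcal M$ be an $F$-finite $F$-module over $R$ in the sense of \cite{Lyu}. Then $S\otimes_R-$ is a bijection from the $F$-submodules of $\mathcal M$ to those of $S\otimes_R\mathcal M$. In particular, it preserves simplicity and length.
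\end{corollary}

\begin{proof}
Let $\gamma\colon M\to F^*M$ be a root of $\mathcal M$. By \cite[Corollary 2.6]{Lyu}, the $F$-submodules of $\mathcal M$ correspond to the submodules $N\subset M$ with $N=\gamma^{-1}(F^*N)$. These are the Cartier submodules for which $M/N$ has no nonzero nilpotent submodule, that is, the largest representatives of the classes in $\Sub(M)$. The condition is preserved by flat base change, and $M_S$ is a root of $S\otimes_R\mathcal M$. Now apply Theorem~\ref{thm.lattice}.
\end{proof}

\subsection{Compatible ideals}
Every noetherian ring $R$ is a Cartier module in a canonical way, even if it has no nonzero $p^{-1}$-linear maps. For an injective resolution $L\to E^\bullet$, set
\[
T_e(L)=\ker(F^{e*}E^0\to F^{e*}E^1).
\]
This is a Cartier functor of degree $e$ that agrees with $F^{e*}$ on injective modules. The structure maps are the natural maps $R=F^{e*}R\to T_e(R)$. If $u$ is an element of an injective module $E$ with annihilator $J_2$, then
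\begin{equation}\label{eq.compatible}
J_1\into J_2\quad\Longleftrightarrow\quad x\otimes u=0\text{ in }F^{e*}E\text{ for all }x\in J_1\text{ and }e\geq1.
\end{equation}
We call the Cartier submodules of $R$ \emph{uniformly compatible} ideals. When $R$ is $F$-finite, we have $F^{e*}E\cong\Hom_R(\Hom_R(F^e_*R,R),E)$, so these are Schwede's uniformly $F$-compatible ideals \cite{Sch}.

\begin{corollary}
Let $R$ be a noetherian ring with pure Frobenius, and let $\theta\colon R\to S$ be regular with geometrically connected fibers. Then $J\mapsto JS$ is a bijection between the uniformly compatible ideals of $R$ and those of $S$. In particular, if such a ring $R$ is excellent, local, and henselian, then every uniformly compatible ideal of $\widehat R$ is extended from $R$.
\end{corollary}

\begin{proof}
An injective $S$-module $E$ is injective over $R$, so $T_{e,S}(E)=S\otimes_{S^{(q)}}F_R^{e*}E=F_S^{e*}E$. By \eqref{eq.compatible}, the pullback $\theta^*R$ and the canonical structure on $S$ define the same relation $\into$.

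The map $E\to F_R^*E\to F_S^*E$ is injective. Suppose that $J_1\into J_2$ in $S$, and let $u\in E$ have annihilator $J_2$. For $x\in J_1$, we get $1\otimes xu=x^p\otimes u=0$, and so $x\in J_2$. Thus every uniformly compatible ideal of $S$, and likewise of $R$, is an $F$-pure Cartier module. The result follows from Theorem~\ref{thm.lattice} and Corollary~\ref{cor.henselian}.
\end{proof}

\end{document}
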